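# A short proof of the flexible sunflower theorem by polarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jeffs proved that in a $k$-flexible sunflower of more than $dk$ open convex sets in $\mathbb R^d$, every convex set that meets all the petals also meets the center. The case $k=1$ yields intersection complete codes of exponential open embedding dimension. His proof uses three lemmas on the boundary of the center, followed by Tverberg's theorem. We give a short counting proof that rests only on hyperplane separation: each extreme point of the polar of the center lies in the polars of all but $k$ petals. The same argument proves a stronger piercing theorem. We also give short, self-contained proofs of the other principal results of Jeffs's paper.

## 1. Introduction

Let $d,k\ge1$ and write $[n]=\{1,\dots,n\}$. Open convex sets $U_1,\dots,U_n\subseteq\mathbb R^d$, called *petals*, form a *$k$-flexible sunflower* if their *center* $U=\bigcap_i U_i$ is nonempty and every point outside $U$ lies in at most $k$ petals. Thus any $k+1$ petals intersect exactly in $U$. The petals may be unbounded.

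**Theorem 1** (Jeffs [3]). *Let $U_1,\dots,U_n$ be a $k$-flexible sunflower in $\mathbb R^d$, and let $p_i\in U_i$ for each $i$. If $n\ge dk+1$, then $\operatorname{conv}\{p_1,\dots,p_n\}$ meets the center. If $d\ge2$ and $2\le n\le dk$, the conclusion can fail.*

The main application is to convex codes. A *code* is a family $\mathcal C\subseteq2^{[n]}$ containing $\emptyset$, and its members are called *words*. It is *intersection complete* if the intersection of any two words is a word.

Given sets $U_1,\dots,U_n\subseteq\mathbb R^d$, the *word of a point* $x$ is $\{i:x\in U_i\}$. The sets *realize* $\mathcal C$ if the words of the points of $\mathbb R^d$ are exactly the members of $\mathcal C$. The least dimension of a realization by open convex sets is $\operatorname{odim}\mathcal C$, and by closed convex sets is $\operatorname{cdim}\mathcal C$.

**Theorem 2** (Jeffs [3]). *Let $\Delta\subseteq2^{[n]}$ be a simplicial complex with $m\ge2$ facets. Then*
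$$\mathcal S_\Delta=\Delta\cup\{\sigma\cup\{n+1\}:\sigma\in\Delta\}\cup\{[n]\}$$
*is intersection complete, has $m+1$ maximal words, and satisfies $\operatorname{odim}\mathcal S_\Delta=m$.*

For $n\ge 2$, taking all $\lfloor n/2\rfloor$-subsets of $[n]$ as facets gives a code on $n+1$ indices with open embedding dimension $\binom n{\lfloor n/2\rfloor}$.

### Previous proofs

The case $d=2$, $k=1$ of Theorem 1 is due to Lienkaemper, Shiu and Woodstock [5, Lemma 3.2]. Jeffs [2] proved the case $k=1$ by induction on $d$, using a sequence of perturbations of hyperplanes. He credits Rosen there with an independent proof using Radon's theorem. Kunin, Lienkaemper and Rosen [4] later extended the resulting obstruction for codes to oriented matroids.

For general $k$, the only earlier proof I know is that of [3, Section 7]. It has five steps.

1. Define "well-supported" points of $\partial U$ and prove that they are dense.
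2. Prove that the supporting halfspaces at a dense subset of $\partial U$ have their intersection inside $\overline U$.
3. Prove, by a limiting argument, that a supporting halfspace at a well-supported point contains all but at most $k$ petals.
4. Perturb the $p_i$ and move them into a hyperplane that misses $\overline U$.
5. Apply Tverberg's theorem with $k+1$ parts in that hyperplane.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. Like Jeffs's proof, it uses halfspaces that contain all but $k$ petals. Here they come from the extreme points of the polar of $U$, and the property is immediate from the definition of an extreme point. A union bound then finishes the proof. There is no density argument, no perturbation, and no use of Tverberg's theorem. The two textbook facts we need are proved from separation in a few lines each.

Section 3 deduces Theorem 2. Section 4 shows that the same argument gives a stronger theorem, which appears to be new. Section 5 proves the remaining results listed in the abstract of [3], which concern closed embedding dimension. No result from the literature on sunflowers or codes is assumed.

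## 2. Proof of Theorem 1

The *polar* of an open convex set $V\subseteq\mathbb R^d$ containing $0$ is
$$V^\circ=\{y:\langle x,y\rangle<1\text{ for all }x\in V\}.$$
Since $V$ is open, writing $\le1$ defines the same set. So $V^\circ$ is closed and convex, and it is bounded because $V$ contains a ball about $0$. We use the separation theorem and two of its standard consequences (see [6, Chapter 1]).

* **(S)** If a nonempty convex set $C$ misses $V$, then some $y\in V^\circ$ satisfies $\langle p,y\rangle\ge1$ for all $p\in C$.
* **(P)** For open convex sets containing $0$, we have $(V_1\cap\dots\cap V_r)^\circ=\operatorname{conv}(V_1^\circ\cup\dots\cup V_r^\circ)$.
* **(M)** (Minkowski–Carathéodory) Every boundary point of a compact convex set in $\mathbb R^d$ is a convex combination of at most $d$ of its extreme points.

### The argument

Let $n>dk$, and translate so that $0\in U$. Suppose that $\operatorname{conv}\{p_1,\dots,p_n\}$ misses $U$. By (S), some $y\in U^\circ$ has $\langle p_i,y\rangle\ge1$ for all $i$. Scaling $y$ up preserves these inequalities, so we may take $y$ on the boundary of $U^\circ$. By (M), there are extreme points $e_1,\dots,e_d$ of $U^\circ$, not necessarily distinct, with
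$$y\in\operatorname{conv}\{e_1,\dots,e_d\}.$$

Any $k+1$ petals intersect in $U$, so by (P) the convex hull of their polars is $U^\circ$. Being extreme, $e_j$ must lie in one of these $k+1$ polars. Hence **each $e_j$ lies in all but at most $k$ of the sets $U_i^\circ$.**

Since $n>dk$, some $U_i^\circ$ contains all of $e_1,\dots,e_d$, and therefore contains $y$. Then $\langle p_i,y\rangle<1$, a contradiction. ∎

### Sharpness

This is essentially the example of [3]. Let $d\ge2$ and $2\le n\le dk$. Put $r=\min\{n,d\}\ge2$, and partition $[n]$ into nonempty classes $F_1,\dots,F_r$ of size at most $k$. For $i\in F_j$, let
$$U_i=\{x\in\mathbb R^d:x_l<1\text{ for all }l\in[r]\setminus\{j\}\},$$
and let $p_i$ be $r$ times the $j$th standard basis vector.

The center is $\{x:x_1,\dots,x_r<1\}$. A point with $x_j\ge1$, where $j\in[r]$, can lie only in petals indexed by $F_j$, so the sunflower is $k$-flexible. All the $p_i$ lie in the hyperplane $x_1+\dots+x_r=r$, which misses the center. ∎

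### The two textbook facts

We include the standard proofs to show that nothing beyond separation is involved.

*Proof of (P).* Let $K$ be the right-hand side. It is compact and convex, contains $0$, and is clearly contained in the left-hand side. Let $y\notin K$. Strict separation gives $x$ with $\langle x,z\rangle<1=\langle x,y\rangle$ for all $z\in K$; this normalization is possible because $0\in K$. By (S) with $C=\{x\}$, the point $x$ lies in every $V_i$. So $y$ is not in the left-hand side. ∎

*Proof of (M).* We show by induction on $r$ that, in an $r$-dimensional compact convex set $K$, relative boundary points need at most $r$ extreme points and all points need at most $r+1$. This gives (M) both when $r=d$ and when $r<d$.

The case $r=0$ is trivial. A relative boundary point lies in the section of $K$ by a supporting hyperplane within the affine hull of $K$. This section has smaller dimension and its extreme points are extreme in $K$, so induction applies. Now fix one extreme point $e$, for example a point of $K$ farthest from $0$. Every point of $K$ lies on a segment from $e$ to a relative boundary point, so it needs at most one more extreme point. ∎

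## 3. Proof of Theorem 2

Let $F_1,\dots,F_m$ be the facets of $\Delta$. Since $m\ge2$, we have $[n]\notin\Delta$. The code $\mathcal S_\Delta$ is a simplicial complex with one word added, so it is intersection complete. Its maximal words are $M_0=[n]$ and $M_j=F_j\cup\{n+1\}$ for $j\in[m]$.

**Lower bound.** We follow [3]. Let $U_1,\dots,U_{n+1}$ be an open convex realization in $\mathbb R^d$, and put $W_j=\bigcap_{i\in F_j}U_i$. The only word containing two different facets of $\Delta$ is $[n]$. Hence $W_1,\dots,W_m$ form a $1$-flexible sunflower with center $U_1\cap\dots\cap U_n$.

The convex set $U_{n+1}$ meets every $W_j$, because $M_j$ is a word. It misses the center, because $[n+1]$ is not a word. Theorem 1 gives $m\le d$.

**Upper bound.** This is a case of a theorem of Cruz, Giusti, Itskov and Kronholm [1, Theorem 1.2]. Here is a direct construction, adapting their use of a simplex and of cuts by halfspaces.

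Let the unit vectors $v_0,\dots,v_m\in\mathbb R^m$ be the vertices of a regular simplex centered at $0$. They sum to zero, so the halfspaces $H_j=\{x:\langle x,v_j\rangle\ge0\}$ cover $\mathbb R^m$. Points near $v_j$ lie in $H_j$ and in no other $H_l$. Label $H_j$ with the word $M_j$.

For each word $c$, choose $j$ with $c\subseteq M_j$, and choose a unit vector $w_c$ that lies in $H_j$ and in no other $H_l$. Since $m\ge2$, the $w_c$ can be chosen distinct. Label the halfspace $G_c=\{x:\langle x,w_c\rangle\ge1\}$ with $c$.

Let $U_i$ be the complement of the union of the halfspaces whose labels omit $i$. This set is open and convex. The word of any point is the intersection of the labels of the halfspaces containing it. There is at least one such halfspace, so this word belongs to $\mathcal S_\Delta$. The point $w_c$ lies only in $G_c$ and its own $H_j$, so its word is $c\cap M_j=c$. Thus the $U_i$ realize $\mathcal S_\Delta$ in $\mathbb R^m$. ∎

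## 4. A stronger theorem from the same argument

The argument of Section 2 gives information without any flexibility hypothesis.

**Theorem 3.** *Let $U_1,\dots,U_n\subseteq\mathbb R^d$ be open convex sets with nonempty intersection $U$. Suppose that some convex set meets every $U_i$ but misses $U$. Then some set of at most $d$ points meets every $U_i$ but misses $U$.*

In a $k$-flexible sunflower each of these points lies in at most $k$ petals, so we recover $n\le dk$.

*Proof.* Pick $p_i\in U_i$ in the given convex set. Translate so that $0\in U$, and obtain $y,e_1,\dots,e_d$ as in Section 2. Put $S_j=\{i:e_j\notin U_i^\circ\}$. No $U_i^\circ$ contains $y$, so $S_1,\dots,S_d$ cover $[n]$.

For each nonempty $S_j$, extremality and (P) give
$$e_j\notin\operatorname{conv}\bigcup_{i\in S_j}U_i^\circ=\Big(\bigcap_{i\in S_j}U_i\Big)^\circ.$$
Since $e_j\in U^\circ$, the set $\bigcap_{i\in S_j}U_i$ is strictly larger than $U$. Choose a point $x_j$ in it outside $U$. These points form the required set. ∎

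Here is an application. Let $\mathcal C\subseteq2^{[n]}$ be an intersection complete code containing all singletons but not $[n]$. Jeffs [3, Section 9.3] considers the code
$$\mathcal S_{\mathcal C/\min}=\mathcal C\cup\{[n],\{n+1\}\}\cup\{\{i,n+1\}:i\in[n]\}.$$
He proves $\operatorname{odim}\mathcal S_{\mathcal C/\min}\ge\lceil n/s\rceil$, where $s$ is the largest size of a word of $\mathcal C$. Applying Theorem 3 with the convex set $U_{n+1}$ gives instead
$$\operatorname{odim}\mathcal S_{\mathcal C/\min}\ \ge\ \text{the least number of words of $\mathcal C$ that cover }[n].$$

This is never weaker, and the gap is unbounded. For $r\ge2$, identify $[n]$ with $\mathbb F_2^r\setminus\{0\}$, and let $\mathcal C$ consist of the sets on which some linear functional is identically $1$. Then $\lceil n/s\rceil=2$. But a cover needs $r$ words, since fewer than $r$ functionals vanish together at some nonzero vector.

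## 5. Closed embedding dimension

**Theorem 4** (Jeffs [3]). *Let $\mathcal C\subseteq2^{[n]}$ be intersection complete.*

* **(a)** *$\operatorname{cdim}\mathcal C\le\operatorname{odim}\mathcal C$.*
* **(b)** *Equality holds if $\mathcal C$ is a simplicial complex.*
* **(c)** *If $n\ge2$ and the largest word has size $d+1\ge1$, then $\operatorname{cdim}\mathcal C\le\min\{2d+1,n-1\}$.*

For (a) we use the trimming operation from [3], but with open balls, which makes the theory of non-degenerate realizations unnecessary. The proof of (b) is essentially Jeffs's. For (c), Jeffs adapts a construction of Wegner and Perel'man (see [7]). We write it in coordinates, using the classical polynomials that show cyclic polytopes are neighborly. This removes the Schlegel diagram and the lemmas about faces.

*Proof of (a).* Let $U_1,\dots,U_n$ be an open convex realization, and choose a point $p_c$ with word $c$ for each $c\in\mathcal C$. Choose $\varepsilon>0$ so that the open ball $B(p_c,\varepsilon)$ lies in $U_i$ whenever $i\in c$. Put
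$$V_i=\{x:B(x,\varepsilon)\subseteq U_i\}.$$
This set is convex, being an intersection of translates of $U_i$. It is closed, since its complement is $\bigcup_{z\notin U_i}B(z,\varepsilon)$.

The new word of $x$ is the intersection of the old words of the points of $B(x,\varepsilon)$, so it belongs to $\mathcal C$. The new word of $p_c$ is $c$. Thus the $V_i$ realize $\mathcal C$. ∎

*Proof of (b).* Take a closed convex realization, with a point $p_c$ of word $c$ for each $c$. Intersecting with a large closed ball, we may assume the sets are compact. Replace each set by its open $\varepsilon$-neighborhood. For small $\varepsilon$, each $p_c$ keeps its word, and by compactness each subfamily with empty intersection still has empty intersection. So every old word occurs, and every new word is a subset of an old word and hence lies in $\mathcal C$. Therefore $\operatorname{odim}\mathcal C\le\operatorname{cdim}\mathcal C$. ∎

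*Proof of (c).* For $x\in\mathbb R^n$, let $\mu(x)=\{i:x_i=\min_jx_j\}$. Suppose that for each nonempty $c\in\mathcal C$ we have a point $p_c$ with $\mu(p_c)=c$. Put
$$V_i=\operatorname{conv}\{p_c:i\in c\in\mathcal C\}.$$

Let $x\in V_i$. Write $x$ as a convex combination, with positive weights, of points $p_{c_1},\dots,p_{c_r}$ where every $c_l$ contains $i$. Coordinate $i$ is minimal in each of these points, so
$$\mu(x)=c_1\cap\dots\cap c_r\in\mathcal C.$$
In particular $i\in\mu(x)$, and the same combination shows that $x\in V_j$ for every $j\in\mu(x)$. Hence each $x\in\bigcup_iV_i$ has word $\mu(x)\in\mathcal C$, and $p_c$ has word $c$. The $V_i$ are compact, so they realize $\mathcal C$, including the empty word, in any affine subspace of positive dimension that contains all the $p_c$.

To get dimension $n-1$, take $p_c=-\mathbf 1_c/|c|$, where $\mathbf 1_c$ is the indicator vector of $c$. These points lie in the hyperplane $\sum_ix_i=-1$.

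To get dimension at most $2d+1$, take
$$q_c(t)=t^{2(d+1-|c|)}\prod_{i\in c}(t-i)^2,\qquad p_c=\big(q_c(i)-q_c(0)\big)_{i\in[n]}.$$
On $[n]$ the polynomial $q_c$ is nonnegative and vanishes exactly on $c$, so $\mu(p_c)=c$. Each $q_c-q_c(0)$ is monic of degree $2d+2$ with zero constant term. Such polynomials form an affine space of dimension $2d+1$, so the $p_c$ lie in an affine subspace of at most that dimension. ∎
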